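\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Growing oriented trees greedily,\\
a short proof of the subquadratic bound for Burr's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr's conjecture from 1980 predicts that chromatic number $2k-2$ forces a digraph to contain all oriented trees of order $k$. The first subquadratic bound, $\frac83 k\sqrt k+7k$, is due to Bessy, Gonçalves and Reinald. Fan, Lu and Chen then reached $31\log_2(k!)$, using Brouwer's theorem and the Lovász local lemma.

We give a one-page proof of the theorem of Bessy, Gonçalves and Reinald, with $4k$ in place of $7k$. It uses only greedy colouring and greedy embedding. As a complement, we show that adding a fixed-point argument leads to the bound $4k\log_2k+10k$.
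\end{abstract}

\section{Introduction}

Which subgraphs are forced by a large chromatic number? For undirected graphs, the answer is classical. No graph with a cycle is forced, by Erdős's construction of graphs of large girth~\cite{erdos}. On the other hand, a $k$-chromatic graph has a subgraph of minimum degree at least $k-1$, in which any tree of order $k$ can be built one leaf at a time. In a digraph, this greedy argument may get stuck, since a vertex of large degree need not have any arc in the required direction. The purpose of this paper is to show that a light preparation of the host digraph makes it work again.

Call a digraph $H$ \emph{$c$-universal} if $H$ is a subdigraph, not necessarily induced, of every digraph $D$ with $\chi(D)\ge c$. The central problem on this notion is the following.

\begin{conjecture}[Burr~\cite{burr}]\label{conj:burr}
For $k\ge2$, all oriented trees of order $k$ are $(2k-2)$-universal.
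\end{conjecture}

The value cannot be lowered, because a regular tournament on $2k-3$ vertices has no vertex of out-degree $k-1$. Burr obtained a quadratic bound, which Addario-Berry, Havet, Linhares Sales, Reed and Thomassé~\cite{addario} reduced to $\binom k2+1$. The exponent was first lowered in 2024.

\begin{theorem}[Bessy, Gonçalves and Reinald~\cite{bgr}]\label{thm:bgr}
All oriented trees of order $k$ are $(\frac83k\sqrt k+7k)$-universal.
\end{theorem}

\noindent
Their proof distinguishes two kinds of trees. Those with many leaves are handled by a lemma of~\cite{addario} for gluing leaves. The others are cut into short paths, which are glued one after the other by means of maximal acyclic subdigraphs and their kernels. To our knowledge, the only other subquadratic bound is the following recent one.

\begin{theorem}[Fan, Lu and Chen~\cite{flc}]\label{thm:flc}
For $k\ge2$, all oriented trees of order $k$ are $\lfloor31\log_2(k!)\rfloor$-universal.
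\end{theorem}

\noindent
This implies Theorem~\ref{thm:bgr} for large $k$, although not yet for $k=10^4$. It rests on the existence of absorbing sets of logarithmic chromatic number in digraphs of bounded out-degree. To find them, the digraph is split into layers of bounded in-degree, and in each layer a fractional solution given by Brouwer's theorem is rounded with the local lemma.

Linear bounds are known in special cases, such as antidirected trees or acyclic hosts~\cite{addario}, and Conjecture~\ref{conj:burr} holds in tournaments for large $k$~\cite{kmo}. Lu and Chen~\cite{luchen} have also proved a linear bound for the fractional chromatic number. Further results can be found in the survey of Stein~\cite{stein}.

\paragraph{Our contributions}

Our main contribution is a short, elementary and self-contained proof of Theorem~\ref{thm:bgr}, for all $k$ and with a smaller linear term.

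\begin{theorem}\label{thm:main}
All oriented trees of order $k$ are $(\frac83k\sqrt k+4k)$-universal.
\end{theorem}

\noindent
The only tool is the folklore fact that a digraph with all out-degrees below $d$ is $(2d-1)$-colourable. All trees are treated alike, with no decomposition into paths and no counting of leaves. The proof involves no acyclic subdigraphs, kernels, fixed points or probability.

If one does allow a fixed-point theorem, the same way of embedding also gives a short proof of Theorem~\ref{thm:flc}, with leading constant $4$ instead of $31$. This complement plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:log}
All oriented trees of order $k$ are $(4k\log_2k+10k)$-universal.
\end{theorem}

\paragraph{Roadmap of our strategy}

We set aside a set $W$ of small chromatic number, find all but $\ell$ vertices of the tree outside $W$ by induction, and add the last $\ell$ vertices greedily. Suppose the $i$-th of them must be an out-neighbour of $v$. If $v$ has $k$ out-neighbours, one of them is unused. The point is that just $i$ out-neighbours are enough if they lie in $W$, since at most $i-1$ vertices of $W$ have been used so far. We therefore put into $W$ the vertices of out-degree less than $k$. Among these, only the ones with fewer than $i$ out-neighbours of the same kind have to be avoided before step $i$, and they are $(2i-1)$-colourable. The avoided vertices thus cost $\ell^2$ colours in total. The rest of $W$ costs less than $4k$ colours, and this is paid once for all $\ell$ steps.

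Several ingredients come from earlier work. Setting aside the vertices of small out-degree in order to glue leaves goes back to~\cite{addario}. Distinguishing whether the vertex to be extended has small or large out-degree is also how a leaf is added in~\cite{flc}. The plan of gluing $\ell=\Theta(\sqrt k)$ vertices at cost $O(k+\ell^2)$, using a reserve built in $\ell$ rounds, is that of~\cite{bgr}, where these vertices have to form a path. What we add is the second degree threshold, inside the set of vertices of small degree.

\paragraph{Further directions}

We do not obtain a linear bound. The logarithm in Theorem~\ref{thm:log} arises only in the final colouring, which spends about $4k$ new colours on each of $\log_2k$ scales. It would be interesting to find a variant in which different scales share their colours.

\paragraph{Structure of the paper}

Section~\ref{sec:prelim} contains the notation and the colouring fact. Section~\ref{sec:trees} proves the gluing lemma and Theorem~\ref{thm:main}. Section~\ref{sec:log} is devoted to the complementary Theorem~\ref{thm:log}.

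\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. The host digraph is always denoted by $D$, and its vertex set by $V$. For $X\subseteq V$, we write $\chi(X)$ for the chromatic number of the graph underlying $D[X]$. Using disjoint sets of colours shows that $\chi(X\cup Y)\le\chi(X)+\chi(Y)$.

A \emph{sign} is an element $\sigma\in\{+,-\}$. A \emph{$\sigma$-neighbour} is an out-neighbour if $\sigma=+$, and an in-neighbour if $\sigma=-$. A leaf of an oriented tree has sign $\sigma$ if it is a $\sigma$-neighbour of the vertex to which it is attached.

The following lemma is folklore.

\begin{lemma}\label{lem:colour}
Let $d\ge1$ be an integer, and let $X\subseteq V$.
\begin{itemize}
\item[\normalfont(a)] If, for some sign $\sigma$, all vertices of $X$ have fewer than $d$ $\sigma$-neighbours in $X$, then $\chi(X)\le2d-1$.
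\item[\normalfont(b)] If each vertex of $X$ has fewer than $d$ out-neighbours in $X$ or fewer than $d$ in-neighbours in $X$, then $\chi(X)\le4d-2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), a nonempty set $Y\subseteq X$ spans at most $(d-1)|Y|$ arcs, so one of its vertices has at most $2d-2$ neighbours in $Y$. Remove such vertices one by one, and colour greedily in the reverse order. For (b), split $X$ in two according to the alternative that holds, and apply (a) to each part.
\end{proof}

\section{Oriented trees}\label{sec:trees}

We first bound the cost of adding $\ell$ vertices to a tree, in any positions and with any orientations. Theorem~\ref{thm:main} then follows by taking $\ell=\lfloor2\sqrt k\rfloor$.

\subsection{Gluing \texorpdfstring{$\ell$}{l} vertices}

The next lemma prepares the host digraph. The set $V_i$ will consist of the vertices that may be used up to step $i$.

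\begin{lemma}\label{lem:chain}
Let $k,\ell\ge1$ be integers and let $\sigma_1,\dots,\sigma_\ell$ be signs. In every digraph $D$, there are a set $W\subseteq V$ and a chain
\[
V\setminus W\subseteq V_0\subseteq V_1\subseteq\dots\subseteq V_\ell=V
\]
with the following properties.
\begin{itemize}
\item[\normalfont(V)] For $1\le i\le\ell$, each vertex of $V_{i-1}$ has at least $k$ $\sigma_i$-neighbours in $V_i$, or at least $i$ $\sigma_i$-neighbours in $V_i\cap W$.
\item[\normalfont(W)] $\chi(W)\le4k+\ell^2-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from $V_\ell=V$, and for $i=\ell,\ell-1,\dots,1$ define
\begin{align*}
A_i&=\{v\in V_i: v\text{ has fewer than $k$ $\sigma_i$-neighbours in }V_i\},\\
B_i&=\{v\in A_i: v\text{ has fewer than $i$ $\sigma_i$-neighbours in }A_i\},\\
V_{i-1}&=V_i\setminus B_i.
\end{align*}
Let $W=A_1\cup\dots\cup A_\ell$. Only vertices of $W$ are ever removed, so $V\setminus W\subseteq V_0$.

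Let $v\in V_{i-1}$. If $v\notin A_i$, it has at least $k$ $\sigma_i$-neighbours in $V_i$. Otherwise $v\in A_i\setminus B_i$, and it has at least $i$ of them in $A_i\subseteq V_i\cap W$. This is (V).

For (W), write $W=B_1\cup\dots\cup B_\ell\cup(W\cap V_0)$. As $B_i\subseteq A_i$, Lemma~\ref{lem:colour}(a) gives $\chi(B_i)\le2i-1$. Each vertex of $W\cap V_0$ belongs to some $A_i$, and so has fewer than $k$ $\sigma_i$-neighbours in $W\cap V_0\subseteq V_i$. Hence $\chi(W\cap V_0)\le4k-2$ by Lemma~\ref{lem:colour}(b). Altogether,
\[
\chi(W)\le\sum_{i=1}^{\ell}(2i-1)+4k-2=\ell^2+4k-2.\qedhere
\]
\end{proof}

The gluing lemma is now a greedy embedding.

\begin{lemma}\label{lem:gluing}
Let $T$ be an oriented tree of order $k$, and let $T'$ be a subtree of order $k-\ell$, where $1\le\ell<k$. If $T'$ is $c$-universal, then $T$ is $(c+4k+\ell^2-2)$-universal.
\end{lemma}

\begin{proof}
Choose subtrees $T'=T_0\subset T_1\subset\dots\subset T_\ell=T$, where $T_i$ arises from $T_{i-1}$ by adding one leaf, and let $\sigma_i$ be the sign of this leaf. Let $D$ satisfy $\chi(D)\ge c+4k+\ell^2-2$, and take $W,V_0,\dots,V_\ell$ from Lemma~\ref{lem:chain}. We show by induction on $i$ that
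\begin{center}
\emph{$D[V_i]$ contains a copy of $T_i$ with at most $i$ vertices in $W$.}
\end{center}
By (W) we have $\chi(V\setminus W)\ge c$. So there is a copy of $T_0$ in $V\setminus W\subseteq V_0$, which settles $i=0$.

Let $i\ge1$, take such a copy of $T_{i-1}$, and let $v\in V_{i-1}$ be its vertex at which the next leaf must be attached. The copy has fewer than $k$ vertices in all, and fewer than $i$ vertices in $W$. Thus, in either case of (V), some $\sigma_i$-neighbour of $v$ in $V_i$ is unused. Adding it gives the required copy of $T_i$. For $i=\ell$, this is a copy of $T$.
\end{proof}

\subsection{Growing oriented trees}

It remains to iterate Lemma~\ref{lem:gluing}, which lowers $\sqrt k$ by one for less than $8k$ colours.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(x)=\frac83x^3+4x^2$. This function is increasing for $x\ge0$, and satisfies $f(x)-f(x-1)=8x^2-\frac43$. We prove by induction on $k$ that an oriented tree $T$ of order $k$ is $f(\sqrt k)$-universal.

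A single vertex is $1$-universal. For $2\le k\le4$, Lemma~\ref{lem:gluing} with $T'$ a single vertex gives the bound $4k+(k-1)^2-1\le4k+k^2\le f(\sqrt k)$.

For $k\ge5$, let $\ell=\lfloor2\sqrt k\rfloor$, so that $1\le\ell<k$ and $\ell^2\le4k$. Take any subtree $T'$ of order $k-\ell$. Since $k-\ell<(\sqrt k-1)^2$, the tree $T'$ is $f(\sqrt k-1)$-universal by induction. By Lemma~\ref{lem:gluing}, $T$ is universal for the value
\[
f(\sqrt k-1)+4k+\ell^2-2\le f(\sqrt k-1)+8k-2\le f(\sqrt k).\qedhere
\]
\end{proof}

\section{A near-linear bound}\label{sec:log}

In Lemma~\ref{lem:gluing}, a few neighbours in $W$ were enough because $W$ had only recently become available. To prove Theorem~\ref{thm:log}, we give each vertex $v$ its own \emph{release time} $h(v)$, a real number, and allow $v$ to be used from step $\lfloor h(v)\rfloor$ on. Counting the used vertices in an interval is reminiscent of the embeddings along median orders of Havet and Thomassé~\cite{ht}. The release times come from the following form of Brouwer's theorem, a tool which Fan, Lu and Chen~\cite{flc} apply to find their fractional absorbing sets.

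\begin{theorem}[Poincaré--Miranda~\cite{miranda}]\label{thm:pm}
Let $V$ be a finite set, let $\alpha<\beta$, and let $F_v\colon[\alpha,\beta]^V\to\mathbb R$ be continuous for each $v\in V$. Suppose that $F_v(h)\le0$ whenever $h(v)=\alpha$, and that $F_v(h)\ge0$ whenever $h(v)=\beta$. Then the functions $F_v$ have a common zero.
\end{theorem}

\subsection{Choosing release times}

Below, $i$ and $j$ are always integers. Property (E) will serve for embedding, and property (C) for colouring.

\begin{lemma}\label{lem:times}
Let $k\ge2$ and let $\sigma_2,\dots,\sigma_k$ be signs. For every digraph $D$, there is a real function $h\colon V\to[1,k]$ such that each vertex $v$ satisfies the following.
\begin{itemize}
\item[\normalfont(E)] For every $i$ with $h(v)<i\le k$, there is $j$ with $0\le j<i$ such that more than $i-j$ of the $\sigma_i$-neighbours $u$ of $v$ satisfy $j<h(u)<i+1$.
\item[\normalfont(C)] If $h(v)>1$, there is an integer $b=b(v)$ with $h(v)\le b\le k$ such that, for every $j$ with $0\le j<b$, at most $b-j$ of the $\sigma_b$-neighbours $u$ of $v$ satisfy $j+1\le h(u)\le b$.
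\end{itemize}
\end{lemma}

\begin{proof}
For $0\le j<i$, fix a continuous function $\varphi_{j,i}\colon\mathbb R\to[0,1]$ equal to $1$ on $[j+1,i]$ and to $0$ outside $(j,i+1)$. Write $N_i(v)$ for the set of $\sigma_i$-neighbours of $v$. For $h\in[1,k]^V$, let $g_{v,1}(h)=-1$ and
\begin{align*}
g_{v,i}(h)&=\max_{0\le j<i}\Big(\sum_{u\in N_i(v)}\varphi_{j,i}(h(u))-\big(i-j+\tfrac12\big)\Big)\qquad(2\le i\le k),\\
F_v(h)&=\min_{1\le i\le k}\max\{h(v)-i,\ g_{v,i}(h)\}.
\end{align*}
Each $F_v$ is continuous. If $h(v)=1$, the term $i=1$ of the minimum is zero, so $F_v(h)\le0$. If $h(v)=k$, all terms are nonnegative, so $F_v(h)\ge0$. Theorem~\ref{thm:pm} provides $h$ with $F_v(h)=0$ for all $v$.

Fix $v$. All terms of the minimum are nonnegative, so $g_{v,i}(h)\ge0$ whenever $i>h(v)$, which gives (E). Moreover, some term is zero, and its index $b$ satisfies $b\ge h(v)$ and $g_{v,b}(h)\le0$. If $h(v)>1$, then $b\ge2$, and the number of neighbours counted in (C) is an integer not exceeding $b-j+\frac12$. This gives (C).
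\end{proof}

\subsection{Embedding or colouring}

Either some vertex is available at the first step, and we grow the tree from it, or (C) applies to all vertices and we colour the digraph.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $T$ be an oriented tree of order $k$, where we may assume $k\ge2$. List its vertices as $t_1,\dots,t_k$ so that each $t_i$ with $i\ge2$ is adjacent to exactly one earlier vertex, of which it is a $\sigma_i$-neighbour. Given a digraph $D$, take $h$ from Lemma~\ref{lem:times}.

Suppose first that some vertex $v_1$ has $h(v_1)<2$. We embed $t_1,t_2,\dots$ at distinct vertices $v_1,v_2,\dots$ with $h(v_s)<s+1$ for all $s$. At step $i\ge2$, the image $v$ of the earlier neighbour of $t_i$ has $h(v)<i$, so (E) applies to $v$ and $i$ and yields some $j$. A used vertex $v_s$ with $h(v_s)>j$ must have $j\le s\le i-1$, so there are at most $i-j$ of them. One of the neighbours given by (E) is therefore unused, and we take it as $v_i$. Hence $D$ contains $T$.

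Suppose now that $h(v)\ge2$ for all $v$, so that $b(v)$ is always defined. For integers $p,q$ with $2\le p\le q+1\le k+1$, let $n=q-p+1$ and
\[
X_{p,q}=\{v\in V: h(v)>p-1\text{ and }b(v)\le q\}.
\]
We show by induction on $n$ that $\chi(X_{p,q})\le n(4\log_2n+10)$, read as $0$ for $n=0$. In that case $X_{p,q}$ is indeed empty, because $h(v)\le b(v)$.

For $n\ge1$, let $m=\lfloor(p+q)/2\rfloor$ and $M=X_{p,q}\setminus(X_{p,m-1}\cup X_{m+1,q})$. All $u,v\in M$ satisfy $p-1<h(u)\le m\le b(v)$. By (C) with $j=p-2$, each $v\in M$ has at most $b(v)-p+2\le n+1$ $\sigma_{b(v)}$-neighbours in $M$. So $\chi(M)\le4n+6$ by Lemma~\ref{lem:colour}(b). The numbers $m-p$ and $q-m$ are at most $n/2$ and sum to $n-1$, so induction gives
\[
\chi(X_{p,q})\le4n+6+(n-1)(4\log_2n+6)\le n(4\log_2n+10).
\]
Since $V=X_{2,k}$, for which $n=k-1$, we obtain $\chi(D)<4k\log_2k+10k$.
\end{proof}

\begin{thebibliography}{10}

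\bibitem{addario}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomassé.
Oriented trees in digraphs.
\emph{Discrete Mathematics}, 313(8):967--974, 2013.

\bibitem{bgr}
S.~Bessy, D.~Gonçalves and A.~Reinald.
Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture.
arXiv:2402.19351, revised version. Preliminary version in the proceedings of WG 2024, pages 79--91.

\bibitem{burr}
S.~A. Burr.
Subtrees of directed graphs and hypergraphs.
\emph{Congressus Numerantium}, 28:227--239, 1980.

\bibitem{erdos}
P.~Erdős.
Graph theory and probability.
\emph{Canadian Journal of Mathematics}, 11:34--38, 1959.

\bibitem{flc}
L.~Fan, J.~Lu and Y.~Chen.
A near-linear upper bound for Burr's conjecture.
arXiv:2609.18175, 2026.

\bibitem{ht}
F.~Havet and S.~Thomassé.
Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture.
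\emph{Journal of Graph Theory}, 35(4):244--256, 2000.

\bibitem{kmo}
D.~Kühn, R.~Mycroft and D.~Osthus.
A proof of Sumner's universal tournament conjecture for large tournaments.
\emph{Proceedings of the London Mathematical Society}, 102(4):731--766, 2011.

\bibitem{luchen}
J.~Lu and Y.~Chen.
Multicolour oriented and directed Ramsey numbers of oriented trees.
arXiv:2612.24614, 2026.

\bibitem{miranda}
C.~Miranda.
Un'osservazione su un teorema di Brouwer.
\emph{Bollettino dell'Unione Matematica Italiana (2)}, 3:5--7, 1940.

\bibitem{stein}
M.~Stein.
Oriented trees and paths in digraphs.
arXiv:2310.18719, 2023.

\end{thebibliography}

\end{document}
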